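\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cT}{\mathcal T}
\newcommand{\U}{\mathfrak U}
\newcommand{\eps}{\varepsilon}
\newcommand{\nn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\step}[1]{\par\medskip\noindent\emph{#1}}
\allowdisplaybreaks
\begin{document}

\title{Uniform-in-time approximation and invariant measures for the stochastic Korteweg--de Vries equation with arbitrary damping}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the KdV--Ornstein--Uhlenbeck splitting for the periodic damped stochastic KdV equation with additive noise. Its long-time accuracy was known only for large damping, with data and noise in $H^6$. We allow $H^2$ data, $H^3$ noise and any damping $\lambda>0$. If the noise is saturating, for which forcing $\cos x$ and $\sin x$ suffices, we prove weak order $1$ uniformly in time and order $1$ for the invariant measure. The proof gives a spectral gap that is uniform in the step size, and in particular exponential mixing of the exact equation for every damping. Strong order $1$ holds on finite intervals for every $\lambda$, and uniformly in time when the $H^2$ size of the noise is at most $c_0\lambda$. For small $\lambda$ this condition is sharp up to the value of $c_0$: for an explicit noise of size proportional to $\lambda$, no method based on the same noise increments has mean-square order $1$ uniformly in time.
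\end{abstract}

\section{Introduction}

Let $W$ be a cylindrical Wiener process on a separable Hilbert space $\U$, over a filtered probability space $(\Omega,\mathcal F,(\mathcal F_t),\PP)$. We consider mean-zero solutions of the damped stochastic Korteweg--de Vries (sKdV) equation
\begin{equation}\label{eq:skdv}
 \mathrm du+(\partial_x^3u+u\partial_xu+\lambda u)\dd t=\Phi\dd W,
 \qquad x\in\mathbb T=\mathbb R/(2\pi\mathbb Z),\quad\lambda>0.
\end{equation}
Write $\cK_t$ for the deterministic KdV flow. Li, Li, Zhou and Wang \cite{LLZW} approximated \eqref{eq:skdv} by the KdV--Ornstein--Uhlenbeck (KdV--OU) splitting
\begin{equation}\label{eq:scheme}
 U^0=u_0,\qquad U^{n+1}=e^{-\lambda h}\cK_hU^n+\int_{t_n}^{t_{n+1}}e^{-\lambda(t_{n+1}-r)}\Phi\dd W(r),\qquad t_n=nh.
\end{equation}
They proved strong and weak order $1$ uniformly in time, and order $1$ for the invariant measure. Their theorems need $H^6$ regularity of $u_0$ and $\Phi$, and a damping above a threshold that depends on $\Phi$ and is at least one. In that regime, solutions driven by the same noise synchronize. We ask what remains true for arbitrary damping. The answer is different for laws and for paths.

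Assume only that $u_0\in H^2_0$ and $\Phi\in L_2(\U,H^3_0)$, and put $\sigma=\|\Phi\|_{L_2(\U,H^2_0)}$. For laws, large damping is unnecessary. Let $\lambda>0$ be arbitrary and let $\Phi$ be saturating (Section~\ref{sec:obs}); it is enough that its range contain $\cos x$ and $\sin x$. Theorem~\ref{thm:weak} gives
\[
 \sup_{n\ge0}|\E\varphi(u(nh))-\E\varphi(U^n)|\le Ch,\qquad |\mu_h\varphi-\mu\varphi|\le Ch
\]
for observables that are Lipschitz in $L^2$ up to an exponential weight. Here $\mu$ and $\mu_h$ are the invariant measures of \eqref{eq:skdv} and \eqref{eq:scheme}, which we show to be unique for small $h$.

For paths, strong order $1$ holds on finite intervals for every $\lambda>0$ (Theorem~\ref{thm:finite}). There is an absolute constant $c_0$ such that
\[
 \sup_{n\ge0}\E\|u(nh)-U^n\|_{L^2}^4\le Ch^4\qquad\text{whenever }\sigma\le c_0\lambda
\]
(Theorem~\ref{thm:strong}). This covers large damping as well as arbitrarily small damping with small noise. The condition cannot be dropped. For $\Phi\dd W=12\lambda(\cos x\dd\beta_1+\sin x\dd\beta_2)$, $u_0=0$ and every small $\lambda$, Theorem~\ref{thm:failure} gives
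\[
 \lim_{h\to0}h^{-2}\sup_{n\ge0}\E\|u(nh)-U^n\|_{L^2}^2=\infty .
\]
This noise is saturating, so uniform weak order $1$ holds while uniform strong order $1$ fails.

Three ingredients replace large damping. The first is an inequality with an explicit constant, which shows that the $H^2$-level KdV invariant decays under damping without any correction term. The Lipschitz constant of the flow then has all moments for every $\lambda$. The second is a spectral gap for Lipschitz observables, uniform in $h$. The linearized flow damps high frequencies at rate $\lambda$, and what remains is compensated by a finite-dimensional shift of the noise. The third is a normal form. It locates the threshold $\sigma\asymp\lambda$, and reduces the counterexample to a planar oscillator with shear.

Glatt-Holtz, Martinez and Richards \cite{GHMR} developed the Lyapunov theory of \eqref{eq:skdv}. They proved unique ergodicity when sufficiently many modes are forced, and exponential mixing for large damping. Chen, Xiang, Zhang and Zhao \cite{CXZZ} proved exponential mixing for bounded localized noise, using high-frequency damping of the linearization. They list the white-in-time case with arbitrary damping as open; Theorem~\ref{thm:gap} settles it for saturating noise. Our compensation argument follows the stable--compact method of Liu and Lu \cite{LL} for the wave equation, which descends from the work of Hairer and Mattingly \cite{HM}. The gap in \cite{LL} concerns a fractional power of the distance, whereas order $1$ requires the first power, and we also need the discrete dynamics. The use of quadratic variation to obtain dense range is due to Mattingly and Pardoux \cite{MP}.

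On the numerical side, Li, Niu and Li \cite{LNL} obtained finite-time order $1$ for the implicit midpoint method, for all $\lambda\ge0$ and $H^{9/2}$ data and noise. They proved the coercivity of the invariant $I$ used below and the bound $\|\partial_xv\|_{L^\infty}\le C(1+I)^{3/7}$. Their drift estimate allows $I$ to grow. Lemma~\ref{lem:ineq} sharpens their sum-of-squares argument to obtain decay. From \cite{LLZW} we take the one-sided stability estimate, the transfer of Lyapunov bounds to the scheme, and the treatment of the mean and centered parts of the local error. Combining finite-time errors with contraction is a known strategy; see \cite{GM}. The quadratic normal form is that of \cite{BIT}. The mechanism of our counterexample is shear-induced chaos, established for the noisy Hopf normal form in \cite{Bax,CE}.

Section~\ref{sec:setting} fixes notation and studies the linearized flow. Section~\ref{sec:lyap} proves the Lyapunov estimates. Section~\ref{sec:strong} treats strong approximation and its obstruction. Section~\ref{sec:weak} treats weak approximation and invariant measures, and Section~\ref{sec:concl} concludes.

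\section{The splitting and the linearized flow}\label{sec:setting}

\subsection{Setting}

Let $H^s_0$ be the real mean-zero Sobolev space with norm $\|v\|_s=\||\partial_x|^sv\|_{L^2}$, and write $\|\cdot\|=\|\cdot\|_0$ and $\nn{Y}_p=(\E\|Y\|^p)^{1/p}$. Primes and $\partial$ denote spatial derivatives, $\partial^{-1}$ is the mean-zero primitive, and $\Pi$ subtracts the spatial mean. Integrals without limits are over $\mathbb T$. Throughout,
\[
 \lambda>0,\qquad 0\ne\Phi\in L_2(\U,H^3_0),\qquad 0\le h\le h_1:=\min\{1,1/\lambda\}.
\]
Constants may depend on $\lambda$, $\Phi$ and the parameters of a statement, unless they are called absolute. They do not depend on $h$ or on the initial state.

We use the following facts from \cite[Section~2.2, Proposition~2.6, Section~3.1]{GHMR}. For $x\in H^2_0$, equation \eqref{eq:skdv} has a unique adapted solution $u^x$ with continuous paths in $H^2_0$. It is spatially smooth if $x$ and $\Phi$ are. The flow $\cK_t$ is global on $H^2_0$ and conserves $\int v^2$, $\int(v'^2-\frac13v^3)$ and
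\[
 I(v)=\int\Bigl(v''^2-\frac53vv'^2+\frac5{36}v^4\Bigr).
\]
Along $u^x$ these functionals obey It\^o's formula, with no contribution from the KdV vector field.

We treat the equation as the case $h=0$ of the scheme. Put $X^{0,x}=u^x$ and $\cT_0=[0,\infty)$. For $h>0$ and $U^0=x$, put
\[
 X^{h,x}_t=\cK_{t-t_n}U^n\quad(t_n\le t<t_{n+1}),\qquad \cT_h=\{t_n:n\ge0\}.
\]
For $t\in\cT_h$ let $Q^h_t\varphi(x)=\E\varphi(X^{h,x}_t)$, and let $P_t=Q^0_t$.

\subsection{The linearized flow}

For $V\in L^1(0,T;H^2_0)$, let $J^V_{s,t}$ be the solution operator of
\begin{equation}\label{eq:lin}
 \partial_tw+w'''+(Vw)'+\lambda w=0.
\end{equation}
Galerkin approximation and energy estimates show that $J^V$ is a strongly continuous evolution family on $H^{-1}_0$, $L^2_0$ and $H^1_0$, and that weak solutions in $L^\infty_tL^2$ are unique. Its norms on $H^{-1}_0$ and $L^2_0$ are at most $\exp(\frac12\int_s^t\|V'\|_{L^\infty})$. With $\zeta=\partial^{-1}w$ and any smooth $a(t,x)$, integration by parts gives
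\begin{align}
 \frac{\mathrm d}{\mathrm dt}\|w\|^2&=-2\lambda\|w\|^2-\int V'w^2,\label{eq:energy}\\
 \frac{\mathrm d}{\mathrm dt}\int a\zeta^2&=\int(\partial_ta+a'''-2\lambda a)\zeta^2-3\int a'w^2-2\int a\zeta\,\Pi(Vw).\label{eq:corrector}
\end{align}
When the initial state is understood, $J_{s,t}$ means $J^{u^x}_{s,t}$.

If $V=\frac12(X^{h,x}+X^{h,y})$, then $X^{h,x}_t-X^{h,y}_t=J^V_{0,t}(x-y)$ for $t\in\cT_h$. Since $\int w'w^2=0$, either trajectory may replace $V$ in \eqref{eq:energy}. This gives the one-sided estimate
\begin{equation}\label{eq:onesided}
 \|X^{h,x}_t-X^{h,y}_t\|\le\Gamma^{h,x}_t\|x-y\|,\qquad
 \Gamma^{h,x}_t=\exp\Bigl(\frac12\int_0^t\|\partial X^{h,x}_s\|_{L^\infty}\dd s\Bigr).
\end{equation}

\begin{lemma}[Damping of high frequencies]\label{lem:compact}
Let $V_j,V\in L^1(0,T;H^2_0)$, with $V_j\to V$ in $L^1(0,T;W^{1,\infty})$. Then $J^{V_j}_{s,t}f\to J^V_{s,t}f$ in $L^2$ for every $f\in L^2_0$, uniformly in $0\le s\le t\le T$. If $\|\xi_j\|\le1$, $\xi_j\rightharpoonup\xi$ in $L^2_0$, and $T\ge T_j\to T$, then
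\[
 \limsup_j\|J^{V_j}_{0,T_j}\xi_j-J^V_{0,T}\xi\|\le e^{-\lambda T}.
\]
\end{lemma}

\begin{proof}
For $f\in H^1_0$, the first claim follows from
$J^{V_j}_{s,t}f-J^V_{s,t}f=-\int_s^tJ^{V_j}_{r,t}\,\partial\{(V_j-V)J^V_{s,r}f\}\dd r$.
It extends to $L^2_0$ by density.

It remains to estimate $w_j(t)=J^{V_j}_{0,t}(\xi_j-\xi)$. Since $\xi_j\to\xi$ in $H^{-1}_0$, we have $\partial^{-1}w_j\to0$ in $C([0,T];L^2)$. By \eqref{eq:corrector}, $\int_0^{T_j}\!\int a'w_j^2\to0$ for every smooth $a$. Approximating $e^{2\lambda t}V'$ by $a'$ in $L^1(0,T;L^\infty)$ gives $\int_0^{T_j}e^{2\lambda t}\int V_j'w_j^2\to0$. Hence \eqref{eq:energy} yields
\[
 e^{2\lambda T_j}\|w_j(T_j)\|^2=\|\xi_j-\xi\|^2+o(1)=\|\xi_j\|^2-\|\xi\|^2+o(1)\le1+o(1).\qedhere
\]
\end{proof}

We apply this lemma to random potentials. Suppose that $\E\|V_j(t)\|_2^2$ and $\E\|V(t)\|_2^2$ are uniformly bounded, and that $V_j(t)\to V(t)$ in $H^{-1}_0$ in probability for each $t<T$. Interpolation then gives convergence in $L^1(\Omega\times(0,T);W^{1,\infty})$, so the lemma applies almost surely along a subsequence.

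\section{Lyapunov structure and uniform moment bounds}\label{sec:lyap}

In this section we show that $I$ itself generates a Lyapunov function.

\subsection{Decay of the invariant under damping}

The Cauchy--Schwarz inequality gives the next estimate with constant $1/2$. We need a constant below $2\sqrt{10}/15=0.4216\ldots$

\begin{lemma}[An interpolation inequality]\label{lem:ineq}
For every $v\in H^2(\mathbb T)$,
\[
 \Bigl|\int vv'^2\Bigr|\le\frac8{19}\|v''\|_{L^2}\|v\|_{L^4}^2 .
\]
\end{lemma}

\begin{proof}
Replacing $v$ by its real multiples, we see that it suffices to prove $\frac{19}4\int vv'^2\le\int(v''^2+v^4)$. Set
\[
 m(t)=\tfrac34+\tfrac{13}4s+\tfrac32s^2+\tfrac14s_+^2,\qquad s=t-\tfrac34 .
\]
For $p\ne0$ put $t=q|p|^{-2/3}$ and $M(q,p)=|p|^{4/3}p\,m(t)$, and put $M(q,0)=0$. With $\rho=|p|^{2/3}$ and $S=q-\frac34\rho$ we have $M=p(\frac34\rho^2+\frac{13}4\rho S+\frac32S^2+\frac14S_+^2)$, so $M\in C^1(\mathbb R^2)$. Completing the square in $r\in\mathbb R$ gives, for $p\ne0$,
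\begin{equation}\label{eq:pointwise}
 r^2+q^4-\tfrac{19}4qp^2+pM_q+rM_p\ge|p|^{8/3}F(t),
\end{equation}
where $F(t)=t^4-\frac{19}4t+m'(t)-\frac1{36}(7m(t)-2tm'(t))^2$. Expanding, we find
\begin{align*}
 576F&=s(135s^3-120s^2-55s+120)\ge120s(s-1)^2(s+1)&&(s\ge0),\\
 576F&=|s|(252|s|^3-36s^2-319|s|+177)\ge\tfrac9{125}|s|(10|s|-7)^2(35|s|+44)&&(s\le0).
\end{align*}
The differences in these two inequalities are $s(15s^3+65s)$ and $|s|(\frac{26}{25}|s|+\frac{2721}{125})$. So the left side of \eqref{eq:pointwise} is nonnegative, also at $p=0$ by continuity. Take $(q,p,r)=(v,v',v'')$ and integrate. The last two terms form the derivative of $M(v,v')$ and integrate to zero.
\end{proof}

The derivative of $I$ in the direction of the damping is
\[
 DI(v)[v]=2\|v''\|^2-5\int vv'^2+\tfrac59\|v\|_{L^4}^4 .
\]
Since $(40/57)^2<5/9$ and $(40/19)^2<40/9$, Lemma~\ref{lem:ineq} gives
\begin{equation}\label{eq:coercive}
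 I(v)\asymp DI(v)[v]\asymp\|v''\|^2+\|v\|_{L^4}^4
\end{equation}
with absolute constants. Define
\[
 G=\sqrt{1+I}-1\asymp\min\{I,I^{1/2}\}.
\]
The function $G$ is weakly lower semicontinuous on $H^2_0$, and its sublevel sets are compact in $L^2_0$. From \eqref{eq:coercive} and the Gagliardo--Nirenberg inequality $\|v'\|_{L^\infty}\le C\|v\|_{L^4}^{2/7}\|v''\|^{5/7}$ we obtain, with absolute constants,
\begin{equation}\label{eq:Gbounds}
 \|v\|_{L^4}^2\le CG,\qquad\|v\|_2\le C(G^{1/2}+G),\qquad\|v'\|_{L^\infty}\le C(1+G)^{6/7}.
\end{equation}
Write the middle term of $I$ as $\frac56\int v^2v''$. H\"older's inequality gives
\[
 |DI(v)[\phi]|\le C\|\phi\|_2(I^{1/2}+I^{3/4}),\qquad|D^2I(v)[\phi,\phi]|\le C\|\phi\|_2^2(1+I^{1/2}).
\]
By It\^o's formula and concavity of the square root, there are absolute constants $\kappa\in(0,1)$ and $C_0$ such that
\begin{equation}\label{eq:Gito}
 \mathrm dG\le(-2\kappa\lambda G+C_0\sigma^2)\dd t+\mathrm dM,\qquad\mathrm d[M]\le2C_0\sigma^2G\dd t.
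\end{equation}
Here $M$ is a continuous local martingale. This holds along $u^x$ and along the OU flow $\mathrm dY=-\lambda Y\dd t+\Phi\dd W$.

\subsection{Moment estimates and recurrence}

Set
\[
 \eta_*=\frac{\kappa\lambda}{C_0\sigma^2},\qquad\eta=\frac{\eta_*}{16},\qquad\cE(x)=e^{\eta G(x)}.
\]

\begin{proposition}[Exponential moments]\label{prop:lyap}
Let $X=X^{h,x}$, $t\in\cT_h$, and $\alpha,\beta\ge0$ with $\alpha+\beta\le\eta_*$. Then
\begin{equation}\label{eq:exp}
 \E\exp\Bigl\{(\alpha+\beta)G(X_t)+\frac{\kappa\lambda\beta}2\int_0^tG(X_s)\dd s\Bigr\}
 \le\exp\{1+(\alpha e^{-\kappa\lambda t}+\beta)G(x)+C_0\sigma^2\beta t\}.
\end{equation}
Consequently, for $0<q\le16$, $p\ge1$ and $\eps>0$,
\begin{align}
 \E\,\cE(X_t)^q&\le e\,\cE(x)^{q\exp(-\kappa\lambda t)},\label{eq:endpoint}\\
 \E(\Gamma^{h,x}_t)^p&\le C_{p,\eps}e^{C_{p,\eps}t}\cE(x)^\eps,\label{eq:Gamma}\\
 \E[\cE(X_t)\Gamma^{h,x}_t]&\le Ce^{Ct}\cE(x)^{\vartheta(t)},\qquad\vartheta(t)=\tfrac12(1+e^{-\kappa\lambda t}).\label{eq:joint}
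\end{align}
\end{proposition}

\begin{proof}
Let $\theta(s)=\alpha e^{-\kappa\lambda(t-s)}+\beta\le\eta_*$. By \eqref{eq:Gito}, the drift of $e^{\theta G}$ is at most
\[
 e^{\theta G}\{(\dot\theta-\kappa\lambda\theta)G+C_0\sigma^2\theta\}=e^{\theta G}\{-\kappa\lambda\beta G+C_0\sigma^2\theta\}.
\]
The resulting nonnegative supermartingale proves \eqref{eq:exp} for $h=0$.

For $h>0$, put $\rho=e^{-\kappa\lambda h}$. The KdV step preserves $G$. The same computation with $\beta=0$ over one OU step therefore gives
\[
 \E[e^{\theta G(U^{j+1})}\mid\mathcal F_{t_j}]\le\exp\{\theta\rho G(U^j)+\theta(1-\rho)/\eta_*\},\qquad0\le\theta\le\eta_* .
\]
Iterate backwards from $t=t_n$ with $\theta_j=\alpha\rho^{n-j}+\beta$. These exponents satisfy $\theta_j=\rho\theta_{j+1}+\beta(1-\rho)$. Since $\kappa\lambda h/2\le1-\rho\le\kappa\lambda h$ and $G(X_s)=G(U^j)$ on $[t_j,t_{j+1})$, we obtain \eqref{eq:exp}.

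Estimate \eqref{eq:endpoint} is the case $\beta=0$. By \eqref{eq:Gbounds}, $\|v'\|_{L^\infty}\le\delta G(v)+C_\delta$ for every $\delta>0$. So \eqref{eq:Gamma} follows with $\alpha=0$ and $\beta$ small, and \eqref{eq:joint} follows with $\alpha=\beta=\eta/2$.
\end{proof}

\begin{lemma}[Small states are reachable]\label{lem:reach}
For all $R,\delta>0$ there is an integer $t$ such that $\inf_{G(x)\le R}\PP(G(u^x(t))\le\delta)>0$.
\end{lemma}

\begin{proof}
Let $z(s)=\int_0^se^{-(s-r)(\partial^3+\lambda)}\Phi\dd W(r)$ and $v=u^x-z$. The process $z$ is centered Gaussian in $C([0,t];H^3_0)$. So the event $\sup_{s\le t}\|z(s)\|_3\le\eps$ has positive probability for every $\eps\in(0,1]$. On this event,
\[
 \frac{\mathrm d}{\mathrm ds}I(v)=-\lambda DI(v)[v]-DI(v)[(vz)'+zz']\le-c\lambda I(v)+C\eps(1+I(v))^2 .
\]
The two terms containing $v'''$ are integrated by parts: $\int zv''v'''=-\frac12\int z'v''^2$ and $\int v^2zv'''=-\int(v^2z)'v''$. Choose $t$ large and then $\eps$ small, depending only on $R$ and $\delta$. Then $I(v(t))$, and hence $G(u^x(t))$, is as small as required. The computation is valid for Fourier truncations of $x$ and $\Phi$. Its conclusion passes to the limit by $L^2$ stability and lower semicontinuity of $I$.
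\end{proof}

\section{Strong approximation}\label{sec:strong}

In this section the solution and the scheme are driven by the same Wiener process. We prove order $1$ on finite intervals, extend it to all times when $\sigma\le c_0\lambda$, and show that such a condition is needed.

\subsection{Local error estimates}

\begin{proposition}[Local error]\label{prop:local}
For $p\ge2$, $\eps>0$ and $x\in H^2_0$,
\[
 \nn{u^x(h)-X^{h,x}_h}_p\le C\cE(x)^\eps h^{3/2},\qquad\|\E[u^x(h)-X^{h,x}_h]\|\le C\cE(x)^\eps h^2 .
\]
\end{proposition}

\begin{proof}
Let $K$ denote any bound of the form $C\cE(x)^\eps$ in which $\eps>0$ may be taken arbitrarily small. For $0\le t\le h$ put
\[
 V=e^{-\lambda t}\cK_tx,\qquad z=\int_0^te^{-\lambda(t-r)}\Phi\dd W(r),\qquad\delta=u^x-V-z .
\]
Then $\delta(0)=0$, $\delta(h)$ is the local error, and
\begin{equation}\label{eq:delta}
 \partial_t\delta+\delta'''+\lambda\delta+\partial\{(V+z)\delta\}+\delta\delta'=-r,\qquad
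 r=z'''+(Vz)'+zz'-(e^{\lambda t}-1)VV' .
\end{equation}
Every moment of $\|z(t)\|_3$ is $O(h^{1/2})$, $z$ is centered, and $V$ is deterministic with $\|V\|_2\le K$. Hence $\nn{r(t)}_p\le Kh^{1/2}$ and $\|\E r(t)\|\le Kh$.

Testing \eqref{eq:delta} against $\delta$ gives
$\frac{\mathrm d}{\mathrm dt}\|\delta\|^2\le\|\partial u^x\|_{L^\infty}\|\delta\|^2+2\|r\|\|\delta\|$.
By Gronwall's inequality and \eqref{eq:Gamma}, $\nn{\delta(t)}_p\le Kh^{3/2}$ for all $p$.

The moments of $\|\delta(t)\|_2$ are at most $K$. By interpolation, those of $\|\delta(t)\|_1$ are at most $Kh^{3/4}$. Thus $\E\|(z\delta)'+\delta\delta'\|\le Kh^{5/4}$. Taking expectations in \eqref{eq:delta}, we see that $\E\delta$ solves \eqref{eq:lin} with the deterministic potential $V$ and a source of norm at most $Kh$. Since $\|J^V_{s,t}\|\le K$ by \eqref{eq:Gbounds}, the second estimate follows.
\end{proof}

\subsection{Strong convergence on finite time intervals}

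\begin{theorem}[Finite-time strong convergence]\label{thm:finite}
Let $\lambda>0$, $p\ge2$ and $\eps,T>0$. For all $x\in H^2_0$ and $t\in\cT_h\cap[0,T]$,
\[
 \nn{u^x(t)-X^{h,x}_t}_p\le C\cE(x)^\eps h .
\]
\end{theorem}

\begin{proof}
If $Y$ is measurable with respect to a $\sigma$-field $\mathcal G$ and $\E[Z\mid\mathcal G]=0$, then
\begin{equation}\label{eq:smooth}
 \nn{Y+Z}_p^2\le\nn Y_p^2+(p-1)\nn Z_p^2 .
\end{equation}
This is the $2$-smoothness of $L^p$ (see \cite{Pin}). Indeed, $s\mapsto\nn{Y+sZ}_p^2$ has zero derivative at $0$ and second derivative at most $2(p-1)\nn Z_p^2$.

Let $e_n=u^x(t_n)-U^n$ and $\Gamma_n=\Gamma^{h,x}_{t_n}$. Then
\[
 e_{n+1}=e^{-\lambda h}(\cK_hu^x(t_n)-\cK_hU^n)+\delta_n,
\]
where $\delta_n$ is the local error from the state $u^x(t_n)$. The first term and $\Gamma_{n+1}\ge1$ are $\mathcal F_{t_n}$-measurable. By \eqref{eq:onesided}, the first term has norm at most $\Gamma_{n+1}\Gamma_n^{-1}\|e_n\|$. Split $\delta_n$ into its conditional mean and its centered part, and put $b_n=\nn{e_n/\Gamma_n}_p$. Proposition~\ref{prop:local}, \eqref{eq:endpoint} and \eqref{eq:smooth} give, with $K$ as before,
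\[
 b_{n+1}^2\le(b_n+Kh^2)^2+K^2h^3\le(1+h)b_n^2+3K^2h^3 .
\]
Hence $b_n\le C_TKh$ for every $p$. H\"older's inequality and \eqref{eq:Gamma} remove the factor $\Gamma_n^{-1}$.
\end{proof}

\subsection{Strong convergence uniformly in time}

For small solutions the growth rate in \eqref{eq:energy} is linear in the amplitude. A correction of the energy makes it quadratic.

\begin{lemma}[Stability for $\sigma\le c_0\lambda$]\label{lem:stable}
There are absolute constants $c_0,C_1>0$ with the following property. If $\sigma\le c_0\lambda$, $x,y\in H^2_0$ and $V=\frac12(u^x+u^y)$, then for all $\xi\in L^2_0$ and $t\ge0$,
\[
 \nn{J^V_{0,t}\xi}_4\le C_1e^{-\lambda t/2}(\cE(x)\cE(y))^{1/4}\|\xi\| .
\]
\end{lemma}

\begin{proof}
All constants in this proof are absolute. Let $\xi\ne0$, and put
\[
 w=J^V_{0,t}\xi,\qquad g=G(u^x)+G(u^y),\qquad m=\|w\|^{-2}\int V'w^2 .
\]
Then $\mathrm d\log\|w\|^2=-(2\lambda+m)\dd t$, and $|m|\le C(g^{1/2}+g)$ by \eqref{eq:Gbounds}. We claim that
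\begin{equation}\label{eq:log}
 \log\frac{\|w(t)\|^2}{\|\xi\|^2}\le C-\frac{11}6\lambda t+C\frac{\sigma^2}\lambda t+C\int_0^tg\dd s+M_t,\qquad[M]_t\le C\frac{\sigma^2}\lambda t,
\end{equation}
for a continuous martingale $M$. For $\lambda\ge1$ this holds with $M=0$, since $|m|\le\frac16+Cg$.

Let $\lambda<1$, and put $\zeta=\partial^{-1}w$ and $b=\|w\|^{-2}\int V\zeta^2$. Then $|b|\le Cg^{1/2}$. The potential satisfies
\[
 \mathrm dV+V'''\dd t=-\bigl(\tfrac14\partial\{(u^x)^2+(u^y)^2\}+\lambda V\bigr)\dd t+\Phi\dd W .
\]
Apply \eqref{eq:corrector} with $a=V$, after mollifying in space. The quartic terms are $\frac12\int\{(u^x)^2+(u^y)^2\}\zeta w$ and $-2\int V\zeta\,\Pi(Vw)$. Both are $O(g\|w\|^2)$, by \eqref{eq:Gbounds} and $\|\zeta\|_{L^\infty}\le C\|w\|$. Therefore
\[
 \mathrm db=(-3m+mb-\lambda b+O(g))\dd t+\mathrm dN,\qquad\mathrm d[N]\le C\sigma^2\dd t .
\]
It follows that the drift of $\log\|w\|^2-\frac13\arctan b$ is
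\[
 -2\lambda+\frac{\lambda b}{3(1+b^2)}-m\,\frac{b^2+b/3}{1+b^2}+O(g+\sigma^2).
\]
The second term is at most $\lambda/6$. The third is at most $C(g^{1/2}+g)\min\{g^{1/2},1\}\le Cg$. Since $\sigma^2\le\sigma^2/\lambda$, this proves \eqref{eq:log}.

Multiply \eqref{eq:log} by two, exponentiate, and use H\"older's inequality to separate $M$, $u^x$ and $u^y$. Apply \eqref{eq:exp} with $\alpha=0$ and $\beta=C/\lambda$. For $c_0$ small we have $\beta\le\eta$, and we obtain
\[
 \E\|w(t)\|^4\le C\exp\{-\tfrac{11}3\lambda t+C\sigma^2t/\lambda\}(\cE(x)\cE(y))^{1/3}\|\xi\|^4 .
\]
Decrease $c_0$ so that $C\sigma^2/\lambda\le\lambda$.
\end{proof}

\begin{theorem}[Uniform-in-time strong convergence]\label{thm:strong}
If $\sigma\le c_0\lambda$, then for all $u_0=x\in H^2_0$ and $0<h\le h_1$,
\[
 \sup_{n\ge0}\nn{u^x(nh)-U^n}_4\le C\cE(x)h .
\]
\end{theorem}

\begin{proof}
Let $X=X^{h,x}$ and $t\in\cT_h$. Choose $0=s_0<\dots<s_k=t$ in $\cT_h$ with gaps at most $2$, all but the last being at least $1$. Let $Y_j$ be the exact solution started from $X_{s_j}$ at time $s_j$. Then
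\[
 X_t-u^x(t)=\sum_{j<k}\bigl(Y_{j+1}(t)-Y_j(t)\bigr).
\]
Theorem~\ref{thm:finite} and \eqref{eq:endpoint} give $\nn{X_{s_{j+1}}-Y_j(s_{j+1})}_8\le Ch\cE(x)^{1/2}$. Apply Lemma~\ref{lem:stable} conditionally on $\mathcal F_{s_{j+1}}$, and then H\"older's inequality and \eqref{eq:endpoint}. This gives
\[
 \nn{Y_{j+1}(t)-Y_j(t)}_4\le Ce^{-\lambda(t-s_{j+1})/2}\cE(x)h .
\]
The sum over $j$ is bounded independently of $t$.
\end{proof}

By Cauchy--Schwarz and \eqref{eq:endpoint}, we also have $\sup_n\E[\cE(U^n)^8\|u^x(nh)-U^n\|^2]\le C_xh^2$. This is an exponentially weighted bound of the kind proved in \cite{LLZW}.

\subsection{Obstruction to uniform strong convergence}

We first bound the error from below by the linearized flow. In the spirit of Clark and Cameron \cite{CC}, we change the noise in a way that the scheme cannot detect.

\begin{proposition}[Lower bound]\label{prop:lower}
Let $\phi=\Phi\mathsf e$ for a unit vector $\mathsf e\in\U$. Fix $x\in H^2_0$ and $t>0$, and put $t^h=h\lfloor t/h\rfloor$. Suppose that $\widehat U_h$ is a measurable function of the increments $\int_{t_j}^{t_{j+1}}e^{\lambda r}\dd W(r)$, $j\ge0$. Then
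\[
 \liminf_{h\to0}h^{-2}\E\|u^x(t^h)-\widehat U_h\|^2\ge\frac\lambda8\,\E\|J_{0,t}\phi-e^{-\lambda t}\phi\|^2 .
\]
\end{proposition}

\begin{proof}
Let $\Theta(r)=\operatorname{dist}(r,h\mathbb Z)$ and $g_h(r)=e^{-\lambda r}\dot\Theta(r)\mathbf 1_{[0,t^h]}(r)$. Put
\[
 \nu_h=\|g_h\|_{L^2}\le(2\lambda)^{-1/2},\qquad\gamma_h=\nu_h^{-1}\int_0^tg_h\langle\mathsf e,\mathrm dW\rangle,\qquad
 \widetilde W=W-2\gamma_h\nu_h^{-1}\mathsf e\int_0^\cdot g_h .
\]
This is a reflection, so $\widetilde W$ has the law of $W$. It leaves the increments unchanged, because $\int_{t_j}^{t_{j+1}}\dot\Theta=0$. Let $\widetilde u$ be the solution driven by $\widetilde W$, and put $w=\widetilde u-u^x$ and $V=\frac12(\widetilde u+u^x)$. Then
\begin{equation}\label{eq:reflect}
 \E\|w(t^h)\|^2\le4\,\E\|u^x(t^h)-\widehat U_h\|^2 .
\end{equation}
We have $\partial_r(e^{-\lambda r}J^V_{r,s}\phi)=e^{-\lambda r}J^V_{r,s}(\phi'''+(V\phi)')$. Duhamel's formula and integration by parts give, for $s\le t^h$,
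\[
 w(s)=-\frac{2\gamma_h}{\nu_h}\Bigl\{\Theta(s)e^{-\lambda s}\phi-\int_0^s\Theta(r)e^{-\lambda r}J^V_{r,s}(\phi'''+(V\phi)')\dd r\Bigr\}.
\]
In particular $w(s)\to0$ in probability, so Lemma~\ref{lem:compact} applies with limit $u^x$. Since $\Theta/h\rightharpoonup1/4$ weakly-$*$ in $L^\infty$,
\[
 h^{-1}w(t^h)=-\frac{\gamma_h}{2\nu_h}(J_{0,t}\phi-e^{-\lambda t}\phi)+o(1)\quad\text{in probability}.
\]
Finally $g_h/\nu_h\rightharpoonup0$, so the standard Gaussian $\gamma_h$ is asymptotically independent of $W$. Fatou's lemma and \eqref{eq:reflect} finish the proof.
\end{proof}

The next lemma describes the first Fourier mode in the limit of small damping. Identify $\mathbb C$ with $\mathbb R^2$, let $B$ be a standard planar Brownian motion, and consider
\begin{equation}\label{eq:planar}
 \mathrm dY=-Y\dd\tau+\mathrm dB,\qquad\dot\chi=-\chi-12\langle Y,\chi\rangle\,\mathrm iY .
\end{equation}
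With $a=\langle Y,\chi\rangle$, $c=-\langle\mathrm iY,\chi\rangle$ and $r=|Y|^2$, define
\[
 q(Y,\chi)=|\chi|^2+4ac+6ra^2+4a^2 .
\]
This form is quadratic in $\chi$ and invariant under a common rotation of $Y$ and $\chi$. Since $c^2\le r|\chi|^2$, the function $\widetilde q=|\chi|^2+a^2$ satisfies $\frac13\widetilde q\le q\le C(1+r)\widetilde q$.

\begin{lemma}[Growth by shear]\label{lem:shear}
Write $q_\tau=q(Y_\tau,\chi_\tau)$. There is $R>0$ such that $|Y_0|\le R$ and $q_0=1$ imply
\[
 \E[q_1\mathbf 1\{|Y_1|<R,\ q_1>1\}]\ge5 .
\]
\end{lemma}

\begin{proof}
We work with $e^\tau\chi$ in place of $\chi$. This removes the term $-\chi$ and multiplies $q$ by $e^{2\tau}$. Then $\mathrm da=-a\dd\tau+\langle\chi,\mathrm dB\rangle$ and $\mathrm dc=(-c+12ra)\dd\tau-\langle\chi,\mathrm i\dd B\rangle$. The generator $\mathcal L$ satisfies
\begin{align*}
 \mathcal L|\chi|^2&=24ac,&\mathcal L(ac)&=-2ac+12ra^2,\\
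 \mathcal La^2&=-2a^2+|\chi|^2,&\mathcal L(ra^2)&=-4ra^2+6a^2+r|\chi|^2 .
\end{align*}
Hence $\mathcal Lq=4q+12a^2+6r|\chi|^2\ge4q$.

The drift of $\widetilde q$ is at most $(12|Y|+1)\widetilde q$, and its diffusion coefficient is at most $\widetilde q$ in norm. Since $Y$ is Gaussian, $\sup_{\tau\le1}\E q_\tau^p\le C_pe^{C_p|Y_0|}$ for every $p$. In particular the local martingale in It\^o's formula for $q$ is a martingale. Returning to the original $\chi$, we obtain $\E q_1\ge e^2$.

For $|Y_0|\le R$ we have $\PP(|Y_1|\ge R)\le Ce^{-c_1R^2}$ with $c_1>0$. By Cauchy--Schwarz, $\E[q_1\mathbf 1\{|Y_1|\ge R\}]\le Ce^{CR-c_1R^2/2}\le1$ for large $R$. The expectation in the statement is therefore at least $e^2-2>5$.
\end{proof}

\begin{theorem}[Failure of uniform strong order $1$]\label{thm:failure}
Let $u_0=0$ and $\Phi\dd W=12\lambda(\cos x\dd\beta_1+\sin x\dd\beta_2)$, with independent Brownian motions $\beta_1,\beta_2$. There is $\lambda_0>0$ such that, for every $0<\lambda\le\lambda_0$,
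\[
 \lim_{h\to0}h^{-2}\sup_{n\ge0}\E\|u(nh)-U^n\|^2=\infty .
\]
The same holds for every approximation that is a function of the increments in Proposition~\ref{prop:lower}.
\end{theorem}

\begin{proof}
\step{Step 1: rescaling and reduction to one step.}
Put $\eps=\sqrt\lambda$, $\tau=\lambda t$ and $v=u/(6\eps)$. Then $v$ and a solution $\xi$ of the linearized equation satisfy
\begin{gather*}
 \mathrm dv+(\eps^{-2}v'''+6\eps^{-1}vv'+v)\dd\tau=\mathrm d\mathcal B,\qquad\mathcal B=Be^{\mathrm ix}+\bar Be^{-\mathrm ix},\\
 \partial_\tau\xi+\eps^{-2}\xi'''+6\eps^{-1}(v\xi)'+\xi=0 .
\end{gather*}
Write $v_k$ for the coefficient of $e^{\mathrm ikx}$ and $v^\perp$ for the part of $v$ with $|k|\ge2$. Put $N(v)=\|v'\|^2-\|v\|^2\ge\frac34\|v^\perp\|_1^2$. With $R$ from Lemma~\ref{lem:shear}, define
\[
 \mathcal C=\{(v,\xi):|v_1|\le R,\ N(v)\le\eps^{1/2},\ \|\xi^\perp\|^2\le q(v_1,\xi_1)\},
\]
and write $q(\tau)=q(v_1(\tau),\xi_1(\tau))$. We claim that for small $\eps$, and every initial pair in $\mathcal C$,
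\begin{equation}\label{eq:claim}
 \E[q(1)\mathbf 1\{(v(1),\xi(1))\in\mathcal C\}]\ge2q(0).
\end{equation}
Granting this, start from $(0,\phi)\in\mathcal C$ with $\phi=12\lambda\cos x$. On $\mathcal C$ we have $q\le C_R\|\xi\|^2$. So the Markov property gives $\E\|J_{0,n/\lambda}\phi\|^2\ge c\,2^n$ with $c>0$, and the theorem follows from Proposition~\ref{prop:lower}.

By homogeneity we may assume $q(0)=1$. If \eqref{eq:claim} is false, it fails along a sequence $\eps\to0$ for which $(v_1(0),\xi_1(0))$ converges. We work along this sequence. Below, $o(1)$ denotes a process that tends to zero in probability, uniformly for $\tau\in[0,1]$.

\step{Step 2: the higher modes of $v$.}
It\^o's formula for $\|v\|^2$ does not involve $\eps$, so $\sup_{\tau\le1}\|v\|$ is tight. The KdV part conserves $N(v)-2\eps\int v^3$, and the noise does not act on $N$. Until $\|v\|_1$ reaches a fixed level, It\^o's formula for this functional gives
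\[
 N(v(\tau))=e^{-2\tau}N(v(0))+O(\eps)
\]
in probability, uniformly in $\tau\le1$. Hence $\sup_{\tau\le1}\|v\|_1$ is tight, $\|v^\perp\|_1=o(1)$, and $\PP(N(v(1))\le\eps^{1/2})\to1$. To prove convergence in probability, we may from now on stop the processes when $\|v\|_1$ reaches a large fixed level.

\step{Step 3: normal form.}
Let $p=\partial^{-1}v$, $\zeta=\partial^{-1}\xi$ and
\[
 \hat v=v+\eps\Pi(p^2),\qquad\hat\xi=\xi+2\eps\Pi(p\zeta),\qquad\mathcal N(v)=-6\Pi\bigl(p\,\Pi(v^2)\bigr).
\]
The identity $(p\zeta)'''=p'''\zeta+p\zeta'''+3(v\xi)'$ shows that the terms of order $\eps^{-1}$ cancel:
\begin{align*}
 \mathrm d\hat v+(\eps^{-2}\hat v'''+\hat v)\dd\tau&=\mathcal N(v)\dd\tau+\mathrm d\mathcal B+\mathrm d\mathcal R_1,\\
 \mathrm d\hat\xi+(\eps^{-2}\hat\xi'''+\hat\xi)\dd\tau&=D\mathcal N(v)\xi\dd\tau+\mathrm d\mathcal R_2 .
\end{align*}
The drift and diffusion coefficients of $\mathcal R_1$ and $\mathcal R_2$ have $L^2$ norms $O(\eps)$ and $O(\eps\|\xi\|)$, respectively. Also $\|\hat\xi-\xi\|=O(\eps\|\xi\|)$. The operator
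\[
 D\mathcal N(v)\xi=-6\Pi\bigl(\zeta\,\Pi(v^2)+2p\,\Pi(v\xi)\bigr)
\]
is bounded on $L^2_0$ and is a continuous quadratic function of $v\in H^1_0$. Conjugate by the Airy group, and put $\widetilde\xi_k=e^{-\mathrm ik^3\tau/\eps^2}\hat\xi_k$. Doob's and Gronwall's inequalities bound $\E\sup_{\tau\le1}\|\widetilde\xi\|^2$. It follows that $\widetilde\xi$ is asymptotically equicontinuous in $L^2$, in probability.

\step{Step 4: averaging.}
Let $Z=v_1$. By Step~2 we may replace $v$ by $Ze^{\mathrm ix}+\bar Ze^{-\mathrm ix}$ in $\mathcal N$ and $D\mathcal N$, with an error $o(1)$. For this argument $\mathcal N_1=-6\mathrm i|Z|^2Z$. Put $\theta(\tau)=\eps^{-2}\tau-6\int_0^\tau|Z|^2$. Then
\[
 e^{-\mathrm i\theta}Z=Y+o(1),
\]
where $Y$ solves the first equation of \eqref{eq:planar} with $Y_0=Z(0)$ and the planar Brownian motion $\int e^{-\mathrm i\theta}\dd B$. In particular $\widetilde Z=e^{-\mathrm i\tau/\eps^2}Z$ is asymptotically equicontinuous.

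For the same argument, $\Pi(v^2)$ and $pv$ contain only the modes $\pm2$. So there are bounded coefficients $m_k^\pm$ such that
\begin{align*}
 (D\mathcal N\,\xi)_k&=m_k^+Z^2\xi_{k-2}+m_k^-\bar Z^2\xi_{k+2}\qquad(|k|\ge2),\\
 (D\mathcal N\,\xi)_1&=-6\mathrm i(2|Z|^2\xi_1+Z^2\bar\xi_1)+m_1^-\bar Z^2\xi_3 .
\end{align*}
In the variables $\widetilde Z,\widetilde\xi$, the term with $m_k^\pm$ carries the factor $\exp\{\mp6\mathrm i(k\mp1)^2\tau/\eps^2\}$. In every displayed case its frequency is at least $6/\eps^2$ in absolute value. Freeze $\widetilde Z$ and $\widetilde\xi$ on time intervals of length $\delta$. The frozen integrals of these terms are $O(\eps^2/\delta)$ in $L^2$, and equicontinuity controls the freezing error. Their time integrals are therefore $o(1)$. By Gronwall's inequality,
\[
 \|\xi^\perp(\tau)\|=e^{-\tau}\|\xi^\perp(0)\|+o(1),\qquad e^{-\mathrm i\theta}\xi_1=\chi+o(1),
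\]
where $\chi$ solves the second equation of \eqref{eq:planar} with $\chi_0=\xi_1(0)$.

Thus $N(v(1))\le\eps^{1/2}$ and $\|\xi^\perp(1)\|\le1$ with probability tending to one. On this event, $|Z(1)|<R$ and $q(1)>1$ imply that the final pair lies in $\mathcal C$. The function $q\mathbf 1\{|Y|<R,\ q>1\}$ is nonnegative, lower semicontinuous and rotation invariant. By Fatou's lemma and Lemma~\ref{lem:shear}, the left side of \eqref{eq:claim} has lower limit at least $5$. This contradiction proves \eqref{eq:claim}.
\end{proof}

\section{Weak approximation and invariant measures}\label{sec:weak}

In this section we replace the stability of paths by a spectral gap, and combine it with Theorem~\ref{thm:finite}.

\subsection{Weighted observables and saturating noise}\label{sec:obs}

For $x,y\in H^2_0$ and $\varphi:H^2_0\to\mathbb R$, put $d(x,y)=(\cE(x)+\cE(y))\|x-y\|$ and
\[
 [\varphi]=\sup_{x\ne y}\frac{|\varphi(x)-\varphi(y)|}{d(x,y)},\qquad
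 |\varphi|_*=\sup_{x,y}\frac{|\varphi(x)-\varphi(y)|}{\cE(x)^2+\cE(y)^2}.
\]
Since $\|x\|\le C\cE(x)^{1/2}$, we have $|\varphi|_*\le C[\varphi]$. The Lyapunov function of \cite{LLZW} is at most $C(1+G)$. So the $d_a$-Lipschitz observables of that paper satisfy $[\varphi]<\infty$ when $a$ is small.

Let $\mathcal H_0$ be the space of smooth functions in the range of $\Phi$, and let
\[
 \mathcal H_{j+1}=\mathcal H_j+\operatorname{span}\{(fg)':f\in\mathcal H_0,\ g\in\mathcal H_j\}.
\]
We call $\Phi$ \emph{saturating} if $\bigcup_j\mathcal H_j$ is dense in $L^2_0$.

This holds if the range contains $\cos kx$ and $\sin kx$ for all $k$ in a set $S$ with greatest common divisor one. Indeed, $(e^{\mathrm ikx}e^{\mathrm ilx})'=\mathrm i(k+l)e^{\mathrm i(k+l)x}$, and a shortest representation of $n\ne0$ as a sum of elements of $\pm S$ has no vanishing partial sum. So a spatially homogeneous noise is saturating exactly when $2\pi$ is its minimal period.

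The hypothesis of this section is
\begin{equation}\label{eq:H}
 \Phi\text{ is saturating},\qquad\text{or}\qquad\sigma\le c_0\lambda .\tag{H}
\end{equation}

\subsection{Compensation by the noise}

Fix $x\in H^2_0$ and $T>0$. For $\mathsf v\in L^2(0,T;\U)$ define $A\mathsf v=\int_0^TJ_{s,T}\Phi\mathsf v(s)\dd s$.

\begin{proposition}[Dense range]\label{prop:dense}
If $\Phi$ is saturating, then almost surely $A$ has dense range in $L^2_0$.
\end{proposition}

\begin{proof}
Write $u=u^x$ and $\mathcal W=\Phi W$. We fix a path for which the quadratic variation of $\mathcal W$ converges along dyadic partitions on every dyadic subinterval, both as a Hilbert--Schmidt tensor on $H^3_0$ and as a scalar. Almost every path has this property. For every continuous $\ell:[0,T]\to(H^3_0)^*$, approximation by step functions then gives
\begin{equation}\label{eq:QV}
 \sum_j\ell(s_j)\bigl(\mathcal W(s_{j+1})-\mathcal W(s_j)\bigr)^2\longrightarrow\int_0^T\|\ell(s)\circ\Phi\|_{\U^*}^2\dd s .
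\end{equation}
No adaptedness of $\ell$ is needed.

Let $\psi_T$ be orthogonal to the range of $A$, and put $\psi(s)=J_{s,T}^*\psi_T$. For $g\in C^1([0,T];H^3_0)$,
\begin{equation}\label{eq:adjoint}
 \frac{\mathrm d}{\mathrm ds}\langle\psi,g\rangle=\langle\psi,\partial_sg+g'''+(ug)'+\lambda g\rangle .
\end{equation}
Thus $\psi$ is bounded in $L^2$, Lipschitz in $H^{-3}$, and $\frac23$-H\"older in $H^{-2}$. We have $\langle\psi,f\rangle\equiv0$ for all $f$ in the range of $\Phi$. It suffices to show that, for smooth $g$, the identity $\langle\psi,g\rangle\equiv0$ implies $\langle\psi,(gf)'\rangle\equiv0$ for all such $f$. Saturation then gives $\psi_T=0$.

Define $\ell(s)(f)=\langle\psi(s),(gf)'\rangle$ and $y=u-\mathcal W$. By \eqref{eq:adjoint}, $\ell(s)(u(s))=-\langle\psi(s),g'''\rangle$, which is Lipschitz in $s$. Let $\pi_N$ be the projection onto $|k|\le N$, and put $y_N=\pi_Ny$. Since $\partial_sy+y'''=-\mathcal W'''-uu'-\lambda u$, identity \eqref{eq:adjoint} gives
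\[
 \frac{\mathrm d}{\mathrm ds}\ell(y_N)=\bigl\langle\psi,\ \partial[\partial^3,g]y_N+(u(gy_N)')'+\lambda(gy_N)'-(g\,\pi_N(\mathcal W'''+uu'+\lambda u))'\bigr\rangle .
\]
The operator $\partial[\partial^3,g]$ has order three. So this derivative is bounded by $C(1+\|y_N\|_3+\|\pi_N\mathcal W\|_4)$, with a constant depending on the path. The paths of $y$ and $\mathcal W$ are compact in $H^2_0$ and $H^3_0$, so the bound is $o(N)$ uniformly in $s$. For the same reason $|\ell(y-y_N)|\le C\|y-y_N\|_1=o(1/N)$.

Taking $N\approx\delta^{-1/2}$, we see that the increments of $\ell(y)$ over intervals of length $\delta$ are uniformly $o(\delta^{1/2})$. The same then holds for $\ell(\mathcal W)=\ell(u)-\ell(y)$. As $\ell$ is $\frac23$-H\"older in $(H^3_0)^*$, we obtain
\[
 \ell(s)\bigl(\mathcal W(s+\delta)-\mathcal W(s)\bigr)=o(\delta^{1/2})\quad\text{uniformly in }s.
\]
So the limit in \eqref{eq:QV} is zero, and $\ell(s)\circ\Phi=0$ for all $s$.
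\end{proof}

Let $(g_i)$ be an orthonormal basis of $L^2(0,T;\U)$, and put $\gamma_i=\int_0^T\langle g_i,\mathrm dW\rangle$. A \emph{cylindrical control} is a random function
\[
 \mathsf v=\sum_{i\le m}F_i(\gamma_1,\dots,\gamma_m)\,g_i,\qquad F_i\in C_c^\infty(\mathbb R^m).
\]
For small $\eps$, the map $\gamma\mapsto\gamma+\eps F(\gamma)$ is a diffeomorphism of $\mathbb R^m$ that equals the identity outside a compact set. Hence the law of $W+\eps\int_0^\cdot\mathsf v$ has a density $\varrho_\eps$ with respect to the law of $W$, and
\begin{equation}\label{eq:density}
 \|\varrho_\eps-1\|_{L^\infty}\le C_{\mathsf v}\eps .
\end{equation}

\begin{lemma}[Choice of a control]\label{lem:control}
Assume \eqref{eq:H}. For all $T>0$, $x\in H^2_0$ and $\|\xi\|\le1$, there is a cylindrical control $\mathsf v$ with
\[
 \nn{J_{0,T}\xi-A\mathsf v}_2\le C_1e^{-\lambda T/2}\cE(x)^{1/2}.
\]
\end{lemma}

\begin{proof}
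If $\sigma\le c_0\lambda$, take $\mathsf v=0$ and use Lemma~\ref{lem:stable}. Let $\Phi$ be saturating, and work on the $\sigma$-field generated by the $\gamma_i$. By \eqref{eq:Gamma}, $J_{0,T}\xi$ and all $A\mathsf v$ lie in $L^2(\Omega;L^2_0)$. The closure of the set of all $A\mathsf v$ is a linear subspace, as one sees by cutting off in additional variables. If $\Psi$ is orthogonal to it, then $\E[F(\gamma_1,\dots,\gamma_m)\langle\Psi,Ag_i\rangle]=0$ for all $m\ge i$ and $F\in C_c^\infty(\mathbb R^m)$. So $\langle\Psi,Ag_i\rangle=0$ almost surely for all $i$, and $\Psi=0$ by Proposition~\ref{prop:dense}. Thus $J_{0,T}\xi$ can be approximated arbitrarily well.
\end{proof}

\subsection{A spectral gap uniform in the step size}

\begin{theorem}[Spectral gap]\label{thm:gap}
Let $\lambda>0$ and assume \eqref{eq:H}. There are $C,c,h_0>0$ such that
\[
 [Q^h_t\varphi]\le Ce^{-ct}[\varphi]\qquad\text{for all }0\le h\le h_0,\ t\in\cT_h .
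\]
\end{theorem}

\begin{proof}
\step{Step 1: elementary bounds.}
Let $[\varphi]<\infty$ and $t\in\cT_h$. Estimate \eqref{eq:endpoint} gives
\begin{equation}\label{eq:osc}
 |Q^h_t\varphi|_*\le e|\varphi|_* .
\end{equation}
Drive two trajectories by the same noise. For each of the two weights in $d$, apply \eqref{eq:onesided} on the corresponding side, and then \eqref{eq:joint}. This gives
\begin{equation}\label{eq:sync}
 |Q^h_t\varphi(x)-Q^h_t\varphi(y)|\le Ce^{Ct}[\varphi]\bigl(\cE(x)^{\vartheta(t)}+\cE(y)^{\vartheta(t)}\bigr)\|x-y\| .
\end{equation}
Finally, Theorem~\ref{thm:finite}, \eqref{eq:endpoint} and Cauchy--Schwarz give
\begin{equation}\label{eq:compare}
 |Q^h_t\varphi(x)-P_t\varphi(x)|\le C_th\,\cE(x)^2[\varphi],
\end{equation}
with $C_t$ locally bounded in $t$.

\step{Step 2: contraction up to the weaker seminorm.}
Fix $T\ge2$ with $e^{-\kappa\lambda(T-1)}\le\frac12$ and $2(C_1+1)e^{-\lambda T/2}\le\frac14$. Let $T_h$ be the largest element of $\cT_h\cap[0,T]$. We claim that there are $K$ and $h_2>0$ such that
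\begin{equation}\label{eq:LY}
 [Q^h_{T_h}\varphi]\le\tfrac12[\varphi]+K|\varphi|_*,\qquad0\le h\le h_2 .
\end{equation}
Since $\vartheta(T_h)\le\frac34$, estimate \eqref{eq:sync} gives the required bound for pairs with $\max\{G(x),G(y)\}>R$, once $R$ is large. If \eqref{eq:LY} fails, there are therefore $h_j\to0$, functions with $[\varphi_j]=1$, and states with $G(x_j),G(y_j)\le R$ such that
\begin{equation}\label{eq:contra}
 |Q_j\varphi_j(y_j)-Q_j\varphi_j(x_j)|>(\tfrac12+j|\varphi_j|_*)\,d(x_j,y_j),\qquad Q_j=Q^{h_j}_{T_{h_j}} .
\end{equation}
By \eqref{eq:sync}, $|\varphi_j|_*\to0$. By \eqref{eq:osc}, $\eps_j=\|y_j-x_j\|\to0$. Along a subsequence, $x_j,y_j\to x$ in $L^2_0$ and $\xi_j=(y_j-x_j)/\eps_j\rightharpoonup\xi$. Choose $\mathsf v$ for $(T,x,\xi)$ by Lemma~\ref{lem:control}. It does not depend on $j$.

Let $X^j=X^{h_j,y_j}$ be driven by $W$. Let $\widetilde X^j$ be the trajectory $X^{h_j,x_j}$ evaluated at the shifted noise $W+\eps_j\int_0^\cdot\mathsf v$. By \eqref{eq:density} it is well defined, and it satisfies the bounds of Proposition~\ref{prop:lyap} up to a factor $1+O(\eps_j)$. Put $V_j=\frac12(X^j+\widetilde X^j)$. For $t\in\cT_{h_j}\cap[0,T]$, subtracting the two equations gives
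\begin{equation}\label{eq:wj}
 w_j(t):=\frac{X^j_t-\widetilde X^j_t}{\eps_j}=J^{V_j}_{0,t}\xi_j-\int_0^te^{-\lambda(r^+-r)}J^{V_j}_{r^+,t}\Phi\mathsf v(r)\dd r ,
\end{equation}
where $r^+$ is the least element of $\cT_{h_j}$ with $r^+\ge r$. By \eqref{eq:Gamma}, all moments of $\|w_j(t)\|$ are bounded uniformly in $j$ and $t$.

At the grid points, $X^j-\widetilde X^j\to0$ by \eqref{eq:wj}, and $X^j-u^x\to0$ by Theorem~\ref{thm:finite} and \eqref{eq:onesided}. Within a step, a KdV trajectory moves by $O(h_j)$ in $H^{-1}_0$, in probability. Hence $V_j(t)\to u^x(t)$ in $H^{-1}_0$ in probability, and Lemma~\ref{lem:compact} applies almost surely along a subsequence. With $t=T_{h_j}$ from now on, it gives
\[
 \limsup_j\|w_j(t)\|\le\|J_{0,T}\xi-A\mathsf v\|+e^{-\lambda T}\quad\text{almost surely}.
\]
By uniform integrability, $\limsup_j\nn{w_j(t)}_2\le(C_1+1)e^{-\lambda T/2}\cE(x)^{1/2}$. Cauchy--Schwarz and \eqref{eq:endpoint} give, for large $j$,
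\[
 \E\,d(X^j_t,\widetilde X^j_t)\le2\eps_j\bigl(\cE(x_j)^{1/2}+\cE(y_j)^{1/2}\bigr)\nn{w_j(t)}_2\le(\tfrac14+o(1))\,d(x_j,y_j).
\]
The last step uses the lower semicontinuity of $G$. Finally, \eqref{eq:density} gives
\[
 |\E\varphi_j(\widetilde X^j_t)-Q_j\varphi_j(x_j)|\le C_{\mathsf v}\eps_j\,\E|\varphi_j(X^{h_j,x_j}_t)-\varphi_j(0)|\le C_{\mathsf v,R}\,\eps_j|\varphi_j|_*=o(\eps_j).
\]
The last two estimates contradict \eqref{eq:contra}, which proves \eqref{eq:LY}.

Iterating \eqref{eq:LY} with \eqref{eq:osc}, and using \eqref{eq:sync} on the remaining time interval, we obtain for $h\le h_2$
\begin{equation}\label{eq:LYm}
 [Q^h_{mT_h}\varphi]\le2^{-m}[\varphi]+2eK|\varphi|_*,\qquad\sup_{t\in\cT_h}[Q^h_t\varphi]\le C[\varphi].
\end{equation}

\step{Step 3: decay of the weaker seminorm.}
We show that
\[
 \omega(t):=\sup_{[\varphi]\le1}|P_t\varphi|_*\longrightarrow0\qquad(t\to\infty).
\]
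Let $[\varphi]\le1$, $L>0$ and $0<\delta\le1$. If $\max\{G(x),G(y)\}>L$, then \eqref{eq:LYm} gives
\[
 |P_t\varphi(x)-P_t\varphi(y)|\le Cd(x,y)\le Ce^{-\eta L/2}(\cE(x)^2+\cE(y)^2).
\]
Otherwise, let $X$ and $Y$ be independent solutions from $x$ and $y$. Let $\tau$ be the first integer time at which $G(X)+G(Y)\le\delta$. By \eqref{eq:Gito}, the pair returns to a fixed sublevel set of $G(X)+G(Y)$ after times with uniformly bounded means. By Lemma~\ref{lem:reach}, each return is followed by a visit to the target set, within a fixed time, with probability bounded below. Hence $\PP(\tau>t)\to0$, uniformly for $G(x),G(y)\le L$. The Markov property at $\tau$, \eqref{eq:LYm} and \eqref{eq:endpoint} give
\[
 |P_t\varphi(x)-P_t\varphi(y)|\le C\delta^{1/2}+C_L\PP(\tau>t)^{1/2}.
\]
Let $t\to\infty$, then $\delta\to0$, and then $L\to\infty$.

\step{Step 4: conclusion.}
We finish as in the perturbation argument of Keller and Liverani \cite{KL}. Apply \eqref{eq:LYm} to $Q^h_{mT_h}\varphi$, and use \eqref{eq:compare} and Step~3:
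\[
 [Q^h_{2mT_h}\varphi]\le\bigl\{C2^{-m}+2eK(\omega(mT_h)+C_mh)\bigr\}[\varphi].
\]
Choose $m$ large and then $h_0\le h_2$ small, so that the factor is at most $\frac12$. Iteration and the second bound in \eqref{eq:LYm} prove the theorem.
\end{proof}

\subsection{Weak error bounds and approximation of invariant measures}

Let $\mathcal W_p$ denote the $p$-Wasserstein distance induced by the $L^2$ norm.

\begin{theorem}[Uniform weak error and invariant measures]\label{thm:weak}
Let $\lambda>0$ and $\Phi\in L_2(\U,H^3_0)$ satisfy \eqref{eq:H}, and let $[\varphi]<\infty$. For all $u_0=x\in H^2_0$ and $0<h\le h_1$,
\begin{equation}\label{eq:weak}
 \sup_{n\ge0}|\E\varphi(U^n)-\E\varphi(u^x(nh))|\le C\cE(x)^2[\varphi]\,h .
\end{equation}
For each $0\le h\le h_0$, the semigroup $Q^h$ has a unique invariant probability measure $\mu_h$ on $H^2_0$. It satisfies $\mu_h(\cE^{16})\le e$ and
\begin{equation}\label{eq:mixing}
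 |Q^h_t\varphi(x)-\mu_h\varphi|\le Ce^{-ct}\cE(x)^2[\varphi],\qquad t\in\cT_h .
\end{equation}
Writing $\mu=\mu_0$ for the invariant measure of \eqref{eq:skdv}, we have
\begin{equation}\label{eq:inv}
 |\mu_h\varphi-\mu\varphi|\le C[\varphi]\,h,\qquad\mathcal W_1(\mu_h,\mu)\le Ch .
\end{equation}
If $\sigma\le c_0\lambda$, then also $\mathcal W_2(\mu_h,\mu)\le Ch$.
\end{theorem}

\begin{proof}
\step{Step 1: the weak error.}
Let $t\in\cT_h$, and take the times $s_j$ from the proof of Theorem~\ref{thm:strong}. With $\Delta_j=s_{j+1}-s_j$,
\[
 Q^h_t\varphi-P_t\varphi=\sum_{j<k}Q^h_{s_j}(Q^h_{\Delta_j}-P_{\Delta_j})P_{t-s_{j+1}}\varphi .
\]
By Theorem~\ref{thm:gap} with $h=0$, \eqref{eq:compare} and \eqref{eq:endpoint}, the $j$th term at $x$ is bounded by $Che^{-c(t-s_{j+1})}\cE(x)^2[\varphi]$. Summation gives \eqref{eq:weak}.

\step{Step 2: existence, mixing and uniqueness.}
Let $\nu_t$ be the law of $X^{h,0}_t$ for $t\in\cT_h$. Then $\nu_t(\cE^{16})\le e$, so these laws are tight on $L^2_0$. Theorem~\ref{thm:gap} gives
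\[
 |\nu_{t+s}\varphi-\nu_t\varphi|\le\E|Q^h_t\varphi(X^{h,0}_s)-Q^h_t\varphi(0)|\le Ce^{-ct}[\varphi].
\]
Hence $\nu_t$ converges weakly on $L^2_0$ to a measure $\mu_h$. By lower semicontinuity $\mu_h(\cE^{16})\le e$, and so $\mu_h(H^2_0)=1$.

A function with $[\varphi]<\infty$ is $O(\cE^2)$ and is $L^2$-continuous on each compact set $\{G\le R\}$. Therefore $\nu_t\varphi\to\mu_h\varphi$ for every such function. Applying this to $Q^h_s\varphi$ proves invariance. The last display and Theorem~\ref{thm:gap} give \eqref{eq:mixing}. For any other invariant measure, integrate the pointwise limit $Q^h_t\varphi\to\mu_h\varphi$ for bounded $L^2$-Lipschitz $\varphi$. These functions determine Borel measures on $H^2_0$, which proves uniqueness.

\step{Step 3: the error of the invariant measure.}
Take $x=0$ in \eqref{eq:weak} and let $n\to\infty$. This gives the first bound in \eqref{eq:inv}. The second follows by Kantorovich duality, since $d(x,y)\ge\|x-y\|$. If $\sigma\le c_0\lambda$, Theorem~\ref{thm:strong} bounds the $\mathcal W_2$ distance between the laws of $U^n$ and $u^0(nh)$ by $Ch$. Let $n\to\infty$ and use the lower semicontinuity of $\mathcal W_2$.
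\end{proof}

\section{Conclusion}\label{sec:concl}

For $H^2$ data and saturating $H^3$ noise, the KdV--OU splitting approximates the law of the damped sKdV equation with order $1$, uniformly in time and for every positive damping. Its invariant measure is unique for small steps and has the same accuracy. Uniform strong order $1$ holds for $\sigma\le c_0\lambda$, and for small damping it can fail once $\sigma$ is a larger fixed multiple of $\lambda$.

Several questions are not settled here. When $\sigma>c_0\lambda$, we do not treat noise that is not saturating, and we obtain order $1$ in $\mathcal W_1$ but not in $\mathcal W_2$. Theorem~\ref{thm:failure} excludes uniform mean-square order $1$, but it does not exclude uniform convergence at a slower rate. The sharpness of the condition $\sigma\le c_0\lambda$ is proved only for small $\lambda$.

\end{document}
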